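\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremprime}{Theorem 1$'$}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Persuasion and Delegation in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With a one-dimensional state, linear persuasion and linear delegation are known to be the same problem. We determine how they are related in every higher dimension. Delegation of two decisions is equivalent to general Bayesian persuasion, in which payoffs depend on the whole posterior. In fact, every compact convex design problem reduces to it, even with a uniform state, quadratic losses, and a smooth bias. In contrast, linear persuasion problems with a prior density form a strict hierarchy in the dimension of the state, and no level of this hierarchy reaches two-dimensional delegation. If the prior may have atoms, the hierarchy collapses and the equivalence returns.

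\bigskip
\noindent\emph{JEL Classification:} C61, D82, D83
\end{abstract}

\maketitle

\section{Introduction}

A principal who faces a biased agent may limit what he can do, as in the delegation problem of Holmstr\"om (1984), or what he can learn, as in the persuasion problem of Kamenica and Gentzkow (2011). Kolotilin and Zapechelnyuk (2019) discovered that the two problems are equivalent when states and decisions are real numbers. For linear payoffs, the equivalence covers all stochastic mechanisms (Kleiner, Moldovanu, and Strack, 2021; Kolotilin and Zapechelnyuk, 2025).

In many applications, such as the regulation of a multiproduct firm, states and decisions are vectors. Kolotilin and Zapechelnyuk (2019) left this case for future work. Kleiner (2022) observes that both one-dimensional problems amount to choosing a convex function, that this is no longer true of multidimensional persuasion, and thus that the known equivalence does not extend. This leaves open whether some other transformation, perhaps one that changes the dimension, turns either problem into the other.

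This paper settles the question. We say that one problem \emph{reduces} to another if its mechanisms can be identified, with payoffs preserved, with a face of the other's mechanisms that contains all the optimal ones. Let $\cD_d$ be the class of linear delegation problems in $\R^d$. Let $\cP_d$ be the class of persuasion problems in which the state has a density on $\R^d$ and only the posterior mean matters. Let $\cP_\infty$ be the class of general persuasion problems. Our main result is that reduction orders these classes as follows:
\[
\cP_1\prec\cP_2\prec\cP_3\prec\cdots\prec\cP_\infty\equiv\cD_2\equiv\cD_3\equiv\cdots .
\]
Each added dimension makes linear persuasion strictly richer. Delegation passes all of these levels as soon as there is a second decision, and further decisions add nothing. Thus every persuasion problem is a two-dimensional delegation problem, but two-dimensional delegation cannot be recast as linear persuasion with a density in any finite dimension.

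The equivalences follow from a universality theorem: \emph{every} problem of maximizing a continuous affine function over a metrizable compact convex set reduces to delegation in the plane. A single environment suffices, in which the state is uniform on the unit disc and the agent wants to match it. Only the principal's ideal decision, a smooth function of the state, varies.

To see why, recall that a delegation mechanism is described by the agent's convex indirect utility. A suitable bias makes the principal want this function to be affine off a given network of segments. The sizes of its kinks along the segments then behave like the masses of particles that conserve mass and momentum. Two particles can cross without interacting, whereas particles that merge must satisfy a linear equation. So a planar network can carry any countable system of linear equations.

The strict inequalities follow from a structure theorem for persuasion. If the prior has a density on $\R^d$, then two adjacent extreme distributions of the posterior mean differ only in the probabilities of at most $d+2$ points. Intuitively, pooling regions can interact only through their boundaries, and these have probability zero. It follows that a polygon of solutions has at most $d+3$ side directions, and we show that this bound is attained. When the prior has atoms, pooling regions can share states. We show that linear persuasion in the plane is then universal as well.

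The closest work on the delegation side is Lahr and Niemeyer (2024). They show that extreme points are dense in a large set of multidimensional mechanisms, as Johansen (1974) and Bronshtein (1978) showed for convex functions. These results concern single mechanisms and give no reduction between problems. Our universality theorem is similar in spirit to those for the Poulsen simplex (Lindenstrauss, Olsen, and Sternfeld, 1978) and for special classes of finite linear programs (De Loera and Onn, 2006; Pr\r{u}\v{s}a and Werner, 2015). Its proof uses the correspondence of Maxwell (1864) between polyhedral surfaces and planar networks in equilibrium.

On the persuasion side, extreme points are characterized in one dimension by Kleiner, Moldovanu, and Strack (2021) and Arieli, Babichenko, Smorodinsky, and Yamashita (2023). In higher dimensions, Dworczak and Kolotilin (2024) describe optimal signals by duality, and Kleiner, Moldovanu, Strack, and Whitmeyer (2024) study finitely supported extreme points. Wang (2026) allows infinite supports, assuming that the prior puts no mass on the boundaries of the components of De March and Touzi (2019). Our theorem on adjacent extreme points needs neither finite support nor a boundary assumption.

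Section 2 sets up the problems. Section 3 states the main result and proves universality. Section 4 proves the hierarchy, Section 5 allows atoms, and Section 6 concludes. The remaining proofs are in the appendix.

\section{Two Problems}

\subsection{Primitives}
A \emph{design problem} is a pair $(K,\ell)$. The set of mechanisms $K$ is a nonempty, compact, convex, metrizable subset of a Hausdorff locally convex space. The principal's expected payoff $\ell:K\to\R$ is continuous and affine. A \emph{solution} is a maximizer of $\ell$.

A \emph{face} of $K$ is a convex subset that contains both ends of a segment in $K$ whenever it contains the midpoint. A face of a face is a face, and the solutions always form a face. An \emph{edge} is a face that is a nondegenerate closed segment.

\subsection{Delegation Problem}
The set of states $\Theta$ and the set of decisions $X$ are compact convex subsets of $\R^d$, and the state has a density. The agent's and principal's payoffs are
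\[
\theta\cdot x-c(x)\qquad\text{and}\qquad v(\theta)\cdot x-c(x),
\]
where $c$ is continuous and convex, and $v:\Theta\to\R^d$ is continuous. The agent observes $\theta$. The principal commits to an incentive-compatible mechanism that assigns a lottery over $X$ to each report.

Let $U(\theta)$ be the agent's expected payoff in state $\theta$. As a maximum of affine functions, $U$ is convex, and the mean decision equals $\nabla U(\theta)$ almost everywhere (Rochet, 1987). As in Kleiner (2022), we identify a mechanism with $U$. The principal's expected payoff is
\begin{equation}\label{e:pay}
\E\big[U(\theta)+(v(\theta)-\theta)\cdot\nabla U(\theta)\big].
\end{equation}
The functions $U$ are the upper envelopes of the affine functions $\theta\cdot\E x-\E c(x)$ over closed sets of lotteries. They form a compact convex subset of $C(\Theta)$, on which \eqref{e:pay} is continuous and affine. Let $\cD_d$ be the class of these design problems.

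We call a problem \emph{standard} if $\Theta=X$ is the closed unit ball $\B$, the state is uniform, and $c(x)=|x|^2/2$. Both players then have quadratic losses, with ideal decisions $\theta$ and $v(\theta)$.

\subsection{Persuasion Problem}
In a \emph{linear} persuasion problem, the state has a compactly supported prior $F$ on $\R^d$. The principal chooses a signal, and her payoff is a continuous function $\nu$ of the posterior mean $m$. Let $\cG(F)$ be the set of distributions $G$ such that $\int\psi\df G\le\int\psi\df F$ for all convex $\psi:\R^d\to\R$. By Strassen (1965), $G\in\cG(F)$ if and only if there is a \emph{martingale coupling}, that is, a pair $m\sim G$ and $\theta\sim F$ with $\E[\theta|m]=m$. So the principal maximizes $\int\nu\df G$ over $\cG(F)$. Let $\cP_d$ be the class of these problems in which $F$ has a density.

In a \emph{general} persuasion problem, the states form a compact metric space and $\nu$ is a weakly continuous function of the posterior. The principal maximizes $\int\nu\df\tau$ over the distributions $\tau$ of posteriors that average to the prior (Kamenica and Gentzkow, 2011). Let $\cP_\infty$ be the class of these problems.

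\subsection{Comparing Problems}
A problem $(K,\ell)$ \emph{reduces} to $(K',\ell')$ if there are $\alpha>0$, $\beta\in\R$, and an affine homeomorphism $T$ from $K$ onto a face of $K'$ such that
\[
\ell'(Tk)=\alpha\,\ell(k)+\beta\quad\text{for all $k\in K$},
\]
and $T(K)$ contains every solution of $(K',\ell')$. Then $T$ is a bijection between the two sets of solutions. When $T(K)=K'$, this is strategic equivalence as in Kolotilin and Zapechelnyuk (2019), with $T$ required to respect randomization over mechanisms.

For two classes, we write $\mathcal A\preceq\mathcal A'$ if each problem in $\mathcal A$ reduces to some problem in $\mathcal A'$. This relation is transitive. We write $\mathcal A\equiv\mathcal A'$ if it holds in both directions, and $\mathcal A\prec\mathcal A'$ if it holds only in the stated direction.

\section{Equivalence}

\subsection{Main Result}

\begin{theorem}\label{t:main}
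For each $d\ge1$, $\cP_d\prec\cP_{d+1}\prec\cP_\infty$. For each $d\ge2$, $\cD_d\equiv\cP_\infty$.
\end{theorem}

The first statement is proved in Section 4. The second is a special case of the following result.

\begin{theorem}\label{t:univ}
Every design problem reduces to

\textup{(a)} a general persuasion problem with a uniform prior on $[0,1]$, and

\textup{(b)} for each $d\ge2$, a standard delegation problem in $\R^d$ with an infinitely differentiable $v$.
\end{theorem}

Theorem \ref{t:univ} applies, for example, to persuasion of several interacting receivers with compact metric state and action spaces and continuous payoffs. It also applies to every finite Bayesian mechanism design problem with any number of agents.

We prove it by passing through an auxiliary problem, a linear program with countably many variables.

\subsection{Auxiliary Problem}
Let $(a_{ij})_{i,j\ge1}$ be a nonnegative matrix with finitely many nonzero entries in each row. Give the product topology to
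\[
Y=\Big\{y\in\R_+^{\N}:\ \sum_j a_{ij}y_j=1\ \text{ for all } i\Big\}.
\]

\begin{lemma}\label{l:normal}
For each design problem $(K,\ell)$, there are such a matrix and an affine homeomorphism between $K$ and $Y$ under which $y_1$ is a positive multiple of $\max\ell-\ell$ and $y_2=1-y_1$. Moreover, $Y\subset[0,1]^{\N}$, and the columns of the matrix have nonempty and pairwise distinct supports.
\end{lemma}

So it suffices to consider the problem of minimizing $y_1$ over $Y$, where the minimum is zero.

\subsection{Reduction to Persuasion}
Here the rows become states and the columns become posteriors. Choose $b_i>0$ with $\sum_i b_i=1$ such that $c_j=\sum_i b_ia_{ij}$ is finite for each $j$. Split $[0,1)$ into consecutive intervals of lengths $b_i$, and let the posterior $\mu_j$ have density $a_{ij}/c_j$ on the $i$th interval.

The $\mu_j$ are distinct. Since each row has finitely many nonzero entries, they converge to the point mass $\delta_1$. So $M=\{\delta_1,\mu_1,\mu_2,\dots\}$ is closed, and so is $M\setminus\{\mu_1\}$. A distribution $\tau$ on $M$ averages to the uniform prior if and only if $\tau=\sum_j c_jy_j\delta_{\mu_j}$ for some $y\in Y$. These distributions form a face that is affinely homeomorphic to $Y$.

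Let $\nu(\mu)=-\dist(\mu,M\setminus\{\mu_1\})$, using any metric for weak convergence. On the face, the principal's payoff is a negative multiple of $y_1$. Her value is zero, so every solution is supported on $M$. This proves Theorem \ref{t:univ}(a).

\subsection{Flows}
We next represent $Y$ by convex functions on the half-plane $H=\{(s,t):s<1\}$. It helps to think of $s$ as time and of $t$ as the position of a particle.

A \emph{web} is a union of nonvertical segments in $H$, called \emph{threads}, that meet only at their endpoints, called \emph{nodes}. For each $s'<1$, only finitely many threads meet $\{s\le s'\}$. The only thread in $\{s<0\}$ is the \emph{initial thread}, the half-line $t=0$ that ends at the origin.

Suppose that each thread $e$ has a mass $m_e\ge0$, and call its mass times its slope its \emph{momentum}. The masses form a \emph{flow} if the initial thread has mass $1$ and, at each node, the threads on the left have the same total mass and the same total momentum as those on the right. Let $\gamma_e(s)$ be the position of thread $e$ at time $s$. Summing over the threads present at time $s$, define
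\begin{equation}\label{e:u}
u(s,t)=\sum_e m_e\,\big(t-\gamma_e(s)\big)^+ ,
\end{equation}
extended by continuity to the times of nodes. The next lemma is a form of Maxwell's correspondence.

\begin{lemma}\label{l:maxwell}
For any web, \eqref{e:u} is a bijection between its flows and the convex functions on $H$ that are locally affine off the web and equal $t^+$ for $s\le0$.
\end{lemma}

\begin{lemma}\label{l:web}
There is a web for which these convex functions form a family $(u_y)_{y\in Y}$ with the following properties.

\textup{(i)} The map $y\mapsto u_y$ is affine and continuous for uniform convergence. Almost everywhere, $0\le\partial_tu_y\le1$ and $|\partial_su_y|\le3$.

\textup{(ii)} Outside the box $[0,1]\times[-3/2,3/2]$, the web consists of the initial thread, and $u_y=t^+$.

\textup{(iii)} The boundary function $u_y(1,\cdot)$ determines $y$.

\textup{(iv)} The mass of some thread is a positive multiple of $y_1$.
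\end{lemma}

\begin{proof}
We build the web by a sequence of operations. Operation $k\ge0$ takes place during $[s_k,s_{k+1})$, where $s_k=1-2^{-k}$. Each variable is carried by two polygonal paths, its upper and lower \emph{wires}, which continue until $s=1$. The mass on each piece of such a wire will be a known positive multiple of the variable.

Operation $0$ splits the initial thread into two wires with slopes $\pm1$. In any flow both have mass $1/2$. We regard them as the wires of a constant $y_0=1$. The other operations are of two kinds.

\emph{Checking row $i$.} Fix times $s_k<s'<s''<s_{k+1}$ and a small $\delta>0$. At time $s'$, the upper wire of each variable $j$ with $a_{ij}>0$ forks. A straight \emph{branch} goes to the node $(s'',0)$, with slope $-\kappa<0$, say. If the wire had mass $qy_j$ and slope $\gamma$, we let it continue with slope
\[
\frac{q\gamma+\delta a_{ij}}{q-\delta a_{ij}/\kappa}.
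\]
The two conservation equations at the fork then have a unique solution: the wire keeps mass $(q-\delta a_{ij}/\kappa)y_j$, and the branch has momentum $-\delta a_{ij}y_j$. Symmetrically, the lower wire of $y_0$ sends a branch with momentum $\delta$ to $(s'',0)$. The only thread leaving this node runs along the axis $t=0$. Conservation of mass at the node determines the mass of that thread. Conservation of momentum says that
\[
\sum_j a_{ij}y_j=1 .
\]

Operation $1$ checks the trivial row $y_0=1$. It creates a path along the axis, which we continue until $s=1$. This path starts with a known mass $q_0>0$. It has no momentum, so it does not affect the equations of later checks.

\emph{Launching variable $j\ge1$.} Two new wires leave the node $(s_k,0)$ with slopes $\pm1$. Conservation says that they have equal masses, which are taken from the axis. We define $y_j$ by writing each of these masses as $2^{-j-1}q_0y_j$.

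From operation $2$ on, we launch every variable once and check every row once, each row after its variables have been launched. In operation $k$, we take $\delta\le1/2$ so small that each wire's slope changes by at most $2^{-k-1}$ and its coefficient $q$ falls by a fraction of at most $2^{-k-1}$. Then the absolute slopes of all wires stay in $[1,3/2]$, and each coefficient $q$ keeps at least half of its initial value.

We verify that no other interactions occur. At a time $s\le1$, a wire launched in operation $k\ge2$ is at distance at most $\frac32(s-s_k)<s-s_{k-1}$ from the axis. Earlier wires are at distance at least $s-s_{k-1}$. So wires never meet after their launch, even at $s=1$. The branches of one check start at the same time from different positions, so they meet only at their common end. Every other intersection is therefore a crossing of exactly one branch and one wire. Both are straight there and their slopes differ. We make the crossing a node, at which conservation says that both masses pass through unchanged.

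Thus every flow is determined by a point $y\in Y$. Conversely, each $y\in Y$ gives a flow: the mass on the axis stays nonnegative because $y_j\le1$ and $\sum_j2^{-j}q_0=q_0$. Let $u_y$ be given by \eqref{e:u}. Property (iv) holds by construction.

At each time, the total mass is $1$, and the absolute momenta add up to at most $3/2+2\delta\le3$. This gives the bounds in (i). Each mass is an affine function of finitely many coordinates of $y$. The total momentum is always zero, so $\sum_em_e\gamma_e(s)=0$, which gives (ii). Continuity in (i) now follows from pointwise continuity and the uniform Lipschitz bound.

Finally, let $s=s_k\to1$ in \eqref{e:u}. No branches are present at these times, and the masses of the wires have a summable bound. The wires end at distinct nonzero positions. Hence the kink of $u_y(1,\cdot)$ at the end of the upper wire of $y_j$ is a known positive multiple of $y_j$. This proves (iii).
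\end{proof}

\subsection{Reduction to Delegation}
We now prove Theorem \ref{t:univ}(b). Write $\theta=(r\omega,z)$, where $r\ge0$, $z\in\R$, and $\omega$ is a unit vector in $\R^{d-1}$. When $d=2$, $\omega=\pm1$.

\emph{The mechanisms.} Let
\[
\Lambda(\theta)=\frac r5+\frac{|z|}{40}-\frac14,\qquad
I=\Big\{\theta:\Lambda(\theta)>|\theta|-\frac12\Big\}.
\]
The open set $I$ is star-shaped about the origin and lies between the open balls of radii $1/4$ and $1/3$. For a small $\rho>0$, put $(s,t)=(1-r/\rho,\,z/\rho)$ and define
\begin{equation}\label{e:W}
W_y(\theta)=\Lambda(\theta)+\frac{\rho}{20}\big(u_y(s,t)-t^+\big)
=\frac r5-\frac z{40}-\frac14+\frac\rho{20}\,u_y(s,t).
\end{equation}
This function is convex in $(r,z)$. By Lemma \ref{l:web}(i), its $r$-derivative is in $[1/20,7/20]$ and its $z$-derivative is in $[-1/40,1/40]$. Being increasing in $r$, it is convex in $\theta$, and its subgradients have norm less than $1/2$.

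Outside the box $R=\{r\le\rho,\ |z|\le3\rho/2\}$, we have $W_y=\Lambda$. Inside it, $W_y=-1/4+O(\rho)$ uniformly in $y$. So, if $\bar x$ is a subgradient of $W_y$ at $\theta$, the number $\bar c=\theta\cdot\bar x-W_y(\theta)$ equals $1/4$ outside $R$ and $1/4+O(\rho)$ inside. Fix $\rho<1/10$ so small that $\bar c\in[1/8,1/2]$ always, and that $W_y>|\theta|-1/2$ on $R$. Define
\[
U_y(\theta)=\max\big\{W_y(\theta),\,|\theta|-1/2\big\}.
\]
Then $U_y=W_y$ on $I$ and $U_y=|\theta|-1/2$ elsewhere. By Lemma \ref{l:web}, the map $y\mapsto U_y$ is affine, continuous, and injective.

Each $U_y$ is a mechanism. In a state $\theta\notin I$, assign the decision $\theta/|\theta|$. In a state $\theta\in I$, assign a lottery with $\E x=\bar x$ and $\E|x|^2/2=\bar c$. Such a lottery exists because $|\bar x|^2/2\le\bar c\le1/2$: mix the sure decision $\bar x$ with a lottery on the unit sphere that has mean $\bar x$. In each state, the agent's payoff from the assigned lottery is an affine function that supports $U_y$ at that state. So truthful reporting is optimal.

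\emph{The principal's ideal decision.} Let $E$ be the open set of points $(r,z)$ with $r>0$ such that $(r\omega,z)\in I$ and $(s,t)$ is off the web. Every open subset of a Euclidean space is the set where some smooth nonnegative function is positive. Choose such a function $\varphi$ on $\R^2$ for $E$, and such a function $\lambda$ on $\R^d$ for the complement of the closure $\bar I$. Let
\begin{equation}\label{e:v}
v(\theta)=\Big(1+\frac1d+\lambda(\theta)\Big)\theta
+r^{2-d}\big(\varphi_r(r,z)\,\omega,\ \varphi_z(r,z)\big).
\end{equation}
Since $\varphi=0$ for $r\le0$, all its derivatives vanish to infinite order at $r=0$. So $v$ is smooth, with the last term equal to zero at $r=0$.

Take any mechanism $U$ and let $U^\omega(r,z)=U(r\omega,z)$. The Laplacian $\Delta U^\omega$ of this convex function of two variables is a nonnegative measure. It vanishes on an open set if and only if $U^\omega$ is locally affine there. Substitute \eqref{e:v} into \eqref{e:pay}, use $\mathrm d\theta=r^{d-2}\df r\df z\df\omega$, and integrate by parts. Up to a positive factor, the principal's payoff is
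\begin{equation}\label{e:three}
\frac1d\int_{\partial\B}U\;+\;\int_{\B}\lambda(\theta)\,\theta\cdot\nabla U(\theta)\df\theta\;-\;\int\Big(\int\varphi\df\Delta U^\omega\Big)\df\omega .
\end{equation}
Each term has an upper bound: $U\le1/2$ on $\partial\B$, $\theta\cdot\nabla U\le|\theta|$, and the last integral is nonnegative. Every $U_y$ attains all three bounds, and so is a solution.

\emph{There are no other solutions.} Any solution $U$ attains all three bounds. By the first two, $U=|\theta|-1/2$ outside $I$, so $U=\Lambda$ on $\partial I$. By the third, $U^\omega$ is locally affine on $E$ for almost every $\omega$, and hence for every $\omega$ by continuity.

Fix $\omega$. The part of $I\setminus R$ in the quadrant $r>0$, $z>0$ is a connected subset of $E$. Both $U^\omega$ and $\Lambda$ are affine on it. They agree on its outer boundary, which is an arc of an ellipse, so they agree throughout. The same holds for $z<0$.

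Now define $u$ on $H$ by $u=t^++(20/\rho)(U^\omega-\Lambda)$ at the points corresponding to $I$, and by $u=t^+$ elsewhere. On $I$, this function is a positive multiple of $U^\omega$ plus an affine function, as in \eqref{e:W}. Off $R$, it equals $t^+$. So $u$ is convex, locally affine off the web, and equal to $t^+$ for $s\le0$. By Lemmas \ref{l:maxwell} and \ref{l:web}, $u=u_{y(\omega)}$ for some $y(\omega)\in Y$. All the functions $U^\omega$ agree on the line $r=0$. By Lemma \ref{l:web}(iii), $y(\omega)$ does not depend on $\omega$. Thus the set of solutions is exactly $\{U_y:y\in Y\}$. In particular, this set is a face.

\emph{The objective.} Take a smooth function $\chi(r,z)\ge0$ that is positive at an interior point of the thread in Lemma \ref{l:web}(iv). Let its support be a small disc in $R\cap\{r>0\}$ that meets no other thread. Replace $\varphi$ by $\varphi+\chi$ in \eqref{e:v}. This subtracts from \eqref{e:three} a term that is nonnegative for every mechanism and is a positive multiple of $y_1$ for $U_y$. Since $\min_Yy_1=0$, the solutions are now the $U_y$ with $y_1=0$. This completes the proof of Theorem \ref{t:univ}.

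The reduction uses the number $\max\ell$ to normalize $y_1$, but one can do without it at the cost of taking a limit. Use any upper bound on $\ell$ in its place, and replace $\chi$ by $\varepsilon\chi$. The payoff is then $V_0+\varepsilon V_1$, where $V_0$ is \eqref{e:three} and $V_1(U_y)$ is a negative multiple of $y_1$. Every $U_y$ maximizes $V_0$, so any solution $U$ satisfies $V_1(U)\ge V_1(U_y)$ for all $y$. As $\varepsilon\to0$, every limit point of solutions maximizes $V_0$ and inherits this inequality. It therefore corresponds to a solution of $(K,\ell)$.

\section{Linear Persuasion}

\subsection{Edges}
A \emph{dependence} is a signed measure on $\R^d$ under which every affine function has integral zero. A nonzero dependence $\sigma$ with finite support is a \emph{circuit} if every dependence whose support lies in that of $\sigma$ is a multiple of $\sigma$. A circuit has at most $d+2$ atoms.

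\begin{theorem}\label{t:edge}
Let $F$ have a density on $\R^d$. If $[G_0,G_1]$ is an edge of $\cG(F)$, then $G_1-G_0$ is a circuit.
\end{theorem}

Given a martingale coupling $(m,\theta)$, call a Borel set $A\subset\R^d$ \emph{revealed} if $\mathbf 1_A(m)=\mathbf 1_A(\theta)$ almost surely. The revealed sets form a $\sigma$-algebra. The next lemma says that if nothing is revealed, then Jensen's inequality is uniformly slack. Wang (2026) uses an estimate of this kind on a single irreducible component.

\begin{lemma}\label{l:slack}
Let $(m,\theta)$ be a martingale coupling in which $\theta$ is bounded and has a density. Suppose that every revealed set has probability $0$ or $1$. Let $\Omega$ be the interior of the convex hull of the support of $\theta$. Then $m\in\Omega$ almost surely. Moreover, for each compact $S\subset\Omega$, there is $C$ such that every convex $\psi:\R^d\to\R$ satisfies
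\[
\min_{L\text{ affine}}\ \max_S|\psi-L|\le C\,\E\big[\psi(\theta)-\psi(m)\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:edge}]
Let $G=(G_0+G_1)/2$ and $\sigma=(G_1-G_0)/2$, so that $|\sigma|\le G$. Take martingale couplings for $G_0$ and $G_1$, and let $(m,\theta)$ be their equal mixture.

If $A$ is revealed, then it is revealed in both couplings. So $G_0|_A$, $G_1|_A$, and $G|_A$ are dominated by $F|_A$ in the convex order, and the same holds on the complement of $A$. Hence $G\pm\sigma|_A\in\cG(F)$. Since the edge is a face, $\sigma|_A$ is a multiple of $\sigma$. It is therefore either $0$ or $\sigma$.

The revealed sets that carry $\sigma$ are closed under countable intersections. Let $A$ be one of them with the smallest probability. This probability is positive because $G(A)\ge|\sigma|(A)>0$. If $A$ is split into two revealed sets, one of them carries $\sigma$ and so has the same probability as $A$. Thus Lemma \ref{l:slack} applies to $(m,\theta)$ conditional on $m\in A$. Let $\Omega$ be as in that lemma.

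Consider any dependence $\eta$ with compact support in $\Omega$ and $|\eta|\le G|_A$. By the lemma, there is $C'$ such that, for all convex $\psi$,
\[
\Big|\int\psi\df\eta\Big|\le C'\int_A\psi\df(F-G)\le C'\int\psi\df(F-G).
\]
So $G\pm\varepsilon\eta\in\cG(F)$ for small $\varepsilon>0$, and $\eta$ is a multiple of $\sigma$.

Suppose that $\Omega$ contains $N$ points of the support of $G|_A$. The restrictions of $G|_A$ to small disjoint balls around them span an $N$-dimensional space. The dependences in it form a subspace of dimension at least $N-d-1$, so $N\le d+2$. Thus $G|_A$, and with it $\sigma$, is concentrated on finitely many atoms in $\Omega$. Every dependence on these atoms is a multiple of $\sigma$, so $\sigma$ is a circuit.
\end{proof}

\subsection{Polygons}
Theorem \ref{t:edge} gives a restriction that every affine bijection preserves.

\begin{proposition}\label{p:poly}
Let $d\ge1$.

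\textup{1.} If $F$ has a density on $\R^d$, then the edges of any two-dimensional face of $\cG(F)$ have at most $d+3$ directions.

\textup{2.} Every convex polygon with $d+3$ sides, no two of them parallel, is affinely isomorphic to the set of solutions of a problem in $\cP_d$.
\end{proposition}

\begin{proof}
1. Let $\sigma_1,\dots,\sigma_N$, with $N\ge2$, be pairwise nonproportional edge directions. They are circuits, and any two span the same plane. Let $Z_i$ be the set of points at which $\sigma_i$ vanishes but some element of this plane does not. Each $Z_i$ is nonempty, for otherwise the support of $\sigma_i$ would contain that of another $\sigma_j$. The $Z_i$ are disjoint, because any two of the circuits span the plane. Hence the support of $\sigma_1$ contains $Z_2\cup\dots\cup Z_N$, and $N-1\le d+2$.

2. Write the polygon as $\{w_1\ge0,\dots,w_{d+3}\ge0\}$, where the $w_i$ are affine functions on $\R^2$. Since it is bounded, we can scale them so that $\sum_iw_i=1$. The vectors $w=(w_i)$ span a three-dimensional subspace of $\R^{d+3}$. This subspace is the kernel of a matrix with columns $z_1,\dots,z_{d+3}\in\R^d$. So the polygon is affinely isomorphic to the set of probability vectors $w$ with $\sum_iw_iz_i=0$.

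The $z_i$ are distinct. Indeed, if $z_i=z_j$, then there is a direction in $\R^2$ along which only $w_i$ and $w_j$ change, and the other $d+1\ge2$ sides are parallel. Scale the $z_i$ by a common factor so that $3|z_i\cdot\theta|\le1$ on $[-1,1]^d$, and let $F$ be uniform on this cube.

Given such a $w$, send message $i$ with probability $w_i(1+3z_i\cdot\theta)$ in state $\theta$. These probabilities add up to one. Message $i$ has total probability $w_i$ and posterior mean $z_i$. So the feasible distributions on $\{z_1,\dots,z_{d+3}\}$ are exactly those with mean zero. They are the solutions for $\nu(m)=-\min_i|m-z_i|$.
\end{proof}

\subsection{The Hierarchy}
We now complete the proof of Theorem \ref{t:main}. Given $(F,\nu)$ in $\cP_d$, add an independent coordinate that is uniform on $[-1,1]$, and let the payoff be $\nu(m)-m_{d+1}^2$. The feasible distributions with $m_{d+1}=0$ form a face. It is a copy of $\cG(F)$ and contains all solutions. So $\cP_d\preceq\cP_{d+1}$.

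By Proposition \ref{p:poly}, the solutions of some problem in $\cP_{d+1}$ form a polygon with $d+4$ side directions, which is impossible in $\cP_d$. So $\cP_d\prec\cP_{d+1}$. By Theorem \ref{t:univ}, $\cP_{d+1}\preceq\cP_\infty$, and hence $\cP_d\prec\cP_\infty$ for every $d$. This proves Theorem \ref{t:main}.

One delegation problem is beyond all levels of the hierarchy at once.

\begin{corollary}
Let $d\ge2$. The set of mechanisms of the standard delegation problem in $\R^d$ is not affinely isomorphic to $\cG(F)$, or to a face of it, for any prior $F$ with a density on any $\R^n$. For some smooth $v$, the same is true of the set of optimal mechanisms.
\end{corollary}

\begin{proof}
Let $K$ be the closed convex hull of the points $(\cos(1/k),\sin(1/k))$, $k\ge1$. Its edges have infinitely many directions. Apply Theorem \ref{t:univ}(b) with $\ell=0$, and then Proposition \ref{p:poly}.
\end{proof}

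\section{General Distributions}

The hierarchy relies on the prior having a density. Let $\bar\cP_d$ be the class of linear persuasion problems in $\R^d$ with arbitrary compactly supported priors.

\begin{theoremprime}
Every design problem reduces to a linear persuasion problem in $\R^2$ whose prior is concentrated on countably many points. Hence $\bar\cP_d\equiv\cD_d\equiv\cP_\infty$ for each $d\ge2$.
\end{theoremprime}

An atom can be split between two pooling regions, so whatever one region uses is unavailable to the other. A chain of such regions transmits a number, as a wire does in Lemma \ref{l:web}. A region with four states lets two chains cross while one adds a multiple of its number to the other. The appendix assembles these pieces.

\section{Concluding Remarks}

In one dimension, the persuasion counterpart of linear delegation is linear persuasion. In two or more dimensions, it is general persuasion. This has a consequence for the study of multidimensional delegation. Smooth primitives, a uniform state, and quadratic losses place no restriction on the affine structure of the set of optimal mechanisms. Any such restriction must come from assumptions on the bias. For linear persuasion, a density alone yields restrictions, whatever the principal's payoff.

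Our results have two limits. First, they concern all stochastic mechanisms. We do not address whether deterministic delegation sets correspond to a restricted class of partitions in higher dimensions. Second, the payoffs that we construct are special. The reductions show what each class of problems contains, and they are not meant as a way to compute solutions. It would be useful to know which economically natural biases make multidimensional delegation as tractable as linear persuasion.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesection}{A}

\subsection{Proof of Lemma \ref{l:normal}}
Since $K$ is compact and metrizable, some sequence of continuous affine functions $\xi_j:K\to[0,1]$ separates its points. Let $\xi_1$ be a positive multiple of $\max\ell-\ell$. This sequence identifies $K$ with a compact convex subset of $[0,1]^{\N}$. By the separation theorem and the Lindel\"of property, this subset is cut out of the cube by countably many linear inequalities, each involving finitely many coordinates.

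For each $j$, introduce two nonnegative variables $\xi_j',\xi_j''$ and two rows,
\[
\xi_j+\xi_j'=1\qquad\text{and}\qquad\xi_j+\xi_j''=1 .
\]
Replace $-\xi_j$ by $\xi_j'-1$ where needed, so that each inequality bounds a nonnegative combination of variables from above. The bound is nonnegative because $K$ is nonempty. Add the identity $\xi_1+\xi_1'=1$ to make the bound positive, and divide by it. Then turn the inequality into a row by adding its own nonnegative slack variable.

List all variables as $y_1=\xi_1$, $y_2=\xi_1'$, $y_3,\dots$. Each has coefficient $1$ in some row, so it is at most $1$. The two displayed rows distinguish the columns of $\xi_j$, $\xi_j'$, and $\xi_j''$ from one another and from all other columns. Different slack variables appear in different rows. So the supports are nonempty and distinct. \qed

\subsection{Proof of Lemma \ref{l:maxwell}}
Given a flow, $u$ is continuous by conservation of mass. Off the web, it is the sum of $m_e(t-\gamma_e(s))$ over the threads below $(s,t)$. The $t$-derivative of this sum is the total mass of these threads, and its $s$-derivative is minus their total momentum. Neither changes as $s$ passes the time of a node. So $u$ is locally affine off the web. It has a convex kink across each thread. It is therefore convex along every line that avoids the nodes, and convex by continuity.

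Conversely, let $u$ be a function with the stated properties. By continuity, its gradient jumps by $m_e(-\gamma_e',1)$ as we cross thread $e$ upward, for some constant $m_e$. Convexity gives $m_e\ge0$, and $m_e=1$ on the initial thread. The jumps along a small loop around a node add up to zero, which is conservation of mass and momentum. The difference between $u$ and the function \eqref{e:u} built from this flow is locally affine off the nodes and vanishes for $s\le0$. So it is zero. \qed

\subsection{Proof of Lemma \ref{l:slack}}
We use two facts. The boundary of a convex set is Lebesgue null, and the mean of a distribution on an open convex set lies in that set. They give $\theta\in\Omega$ and $m\in\Omega$ almost surely.

Enlarging $S$, assume that $\theta$ lies in its interior with positive probability. Suppose that the estimate fails. After scaling and subtracting affine functions, we obtain convex functions $\psi_n$ such that $|\psi_n|\le1$ on $S$, the uniform distance on $S$ from $\psi_n$ to the affine functions is $1$, and $\E[\psi_n(\theta)-\psi_n(m)]\to0$. By convexity, the $\psi_n$ are uniformly bounded below on bounded sets.

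Let $g_n$ be a Borel selection of subgradients of $\psi_n$, and let $L_n(z)=\psi_n(m)+g_n(m)\cdot(z-m)$. The variables $\psi_n(\theta)-L_n(\theta)$ are nonnegative, and their means tend to zero. Passing to a subsequence,
\begin{equation}\label{e:gap}
\psi_n(\theta)-L_n(\theta)\to0\quad\text{almost surely}.
\end{equation}

Let $D$ be the interior of the convex set $\{z:\sup_n\psi_n(z)<\infty\}$. It contains the interior of $S$, and the $\psi_n$ are locally uniformly bounded on it. We claim that the following events coincide almost surely:
\[
\text{(a) } m\in D;\qquad\text{(b) the coefficients of $L_n$ are bounded in $n$};\qquad\text{(c) }\theta\in D.
\]
Local boundedness shows that (a) implies (b). If (b) holds, then \eqref{e:gap} puts $\theta$ in the closure of $D$, and (c) follows because $\theta$ has a density. If (c) holds, then the functions $L_n\le\psi_n$ are uniformly bounded above near $\theta$ and, by \eqref{e:gap}, bounded below at $\theta$. This gives (b). Finally, (b) depends only on $m$. Conditional on such an $m$, the state lies in $D$, and hence so does its mean $m$. This gives (a).

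Thus $D$ is revealed and has positive probability. It has probability one, so $\Omega\subset D$. Passing to a further subsequence, $\psi_n$ converges locally uniformly on $\Omega$ to a convex function $\psi$. Its distance on $S$ from the affine functions is $1$.

Almost surely, $\psi$ is differentiable at $\theta$, and so $g_n(\theta)\to\nabla\psi(\theta)$. The sequence $g_n(m)$ is bounded, and each of its limit points is a subgradient of $\psi$ at $m$. By \eqref{e:gap}, such a limit point is also a subgradient at $\theta$. So $g_n(m)\to\nabla\psi(\theta)$ as well. For each Borel set $Q\subset\R^d$, it follows that the set of $z$ at which $g_n(z)$ converges to a point of $Q$ is revealed. Therefore $\nabla\psi(\theta)$ is almost surely constant.

Hence $\psi$ has one supporting affine function $L$ with $\psi(\theta)=L(\theta)$ almost surely. The set $\{z\in\Omega:\psi(z)=L(z)\}$ is convex, is closed in $\Omega$, and has probability one. So it equals $\Omega$. This contradicts the fact that $\psi$ is not affine on $S$. \qed

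\subsection{Proof of Theorem 1$'$}
Take $Y$ from Lemma \ref{l:normal} and fix $y^\circ\in Y$. Then $Y$ is the set of $y\in[0,1]^{\N}$ such that
\begin{equation}\label{e:rows}
\sum_ja_{kj}(y_j-y_j^\circ)=0\quad\text{for all $k$}.
\end{equation}
Inserting zero rows, assume that $a_{kj}=0$ for $j>k$.

\emph{States.} Let $\Phi(s,t)=\big(1/(s+t),\,1/(s-t)\big)$. For $1\le j\le k$, the states are
\begin{align*}
W_{kj}&=\Phi(4k-1,2j), & E_{kj}&=\Phi(4k+1,2j),\\
S_{kj}&=\Phi(4k,2j-1), & N_{kj}&=\Phi(4k,2j+1).
\end{align*}
Note that $N_{kj}=S_{k,j+1}$ for $j<k$. The states lie on the grid $\{1,\frac13,\frac15,\dots\}^2$ and accumulate only at the origin. The four states with index $kj$ are the corners of a rectangle of this grid, with $W_{kj}$ opposite $E_{kj}$. The states $E_{kj}$ and $W_{k+1,j}$ are opposite corners of another rectangle of the grid, whose other two corners are not states.

\emph{Prior.} Fix $k$ and a small $\delta_k>0$. Suppressing the index $k$, define $\Pi_{k+1}=1$ and, for $j\le k$,
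\[
\Pi_j=\Pi_{j+1}+(-1)^{k-j}\delta_ka_{kj},\qquad
\rho_j=\Pi_j/\Pi_{j+1},\qquad
n_j^\circ=\rho_j(1+y_j^\circ)-y_j^\circ .
\]
For small $\delta_k$, all these numbers lie in $(1/2,2)$. In units of $2^{-k}$, give mass $1$ to each $W_{kj}$, to each $E_{kj}$, and to $S_{k1}$. Give mass $n_j^\circ+1$ to $N_{kj}$ for $j<k$, and mass $n_k^\circ$ to $N_{kk}$. The total mass is finite, and normalizing it gives the prior $F$.

\emph{Payoff.} Let $M$ be the closed set that consists of the origin and, for all $j\le k$, the points
\[
W_{jj},\qquad C_{kj}=\frac{S_{kj}+\rho_jN_{kj}}{1+\rho_j},\qquad C_{kj}'=\frac{2E_{kj}+W_{k+1,j}}3 .
\]
Let $h$ be the piecewise linear interpolation of $x^2$ at $1,\frac13,\frac15,\dots$, with $h(0)=0$. The convex function $p(m)=h(m_1)+h(m_2)$ will serve as a price in the sense of Dworczak and Martini (2019). As in Kleiner, Moldovanu, Strack, and Whitmeyer (2024), take $\nu=p-\dist(\cdot,M)$. Then
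\[
\E[\nu(m)]\le\E[p(m)]\le\E[p(\theta)].
\]
Equality holds if and only if $m\in M$ and $\E[p(\theta)|m]=p(m)$ almost surely. The origin cannot be a posterior mean, since all states have positive coordinates. The maximal sets on which $p$ is affine are the rectangles of the grid. So equality means that the mean $W_{jj}$ is induced only in state $W_{jj}$, and that each mean $C_{kj}$ or $C_{kj}'$ is induced only in the corners of its rectangle.

\emph{Solutions.} Consider a signal with these properties. Suppose that $C_{kj}$ is induced by masses $w_j,e_j,s_j,n_j$ of the states $W_{kj},E_{kj},S_{kj},N_{kj}$, in units of $2^{-k}$. Since $W_{kj}+E_{kj}=S_{kj}+N_{kj}$, the posterior mean is correct if and only if
\[
w_j=e_j\qquad\text{and}\qquad n_j+w_j=\rho_j(s_j+w_j).
\]
The mean $C_{kj}'$ is correct if and only if it takes equal fractions of the masses of $E_{kj}$ and $W_{k+1,j}$. All the mass of each state must be used. So if $1-y_j$ is the fraction of $W_{jj}$ that is disclosed, induction on $k$ gives $w_j=e_j=y_j$ for all $k\ge j$.

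For each $k$, the remaining conditions are $s_1=1$, $s_{j+1}=1+n_j^\circ-n_j$ for $j<k$, and $n_k=n_k^\circ$. Writing $\Delta_j=n_j-n_j^\circ$ and $\Delta_0=0$, we obtain
\[
\Delta_j=-\rho_j\Delta_{j-1}+(\rho_j-1)(y_j-y_j^\circ).
\]
Therefore
\[
\Delta_k=\sum_{j\le k}(-1)^{k-j}(\Pi_j-\Pi_{j+1})(y_j-y_j^\circ)=\delta_k\sum_ja_{kj}(y_j-y_j^\circ).
\]
So the last condition, $\Delta_k=0$, is row $k$ of \eqref{e:rows}. Choose $\delta_k$ so small that $|\Delta_j|<1/2$ for all $j\le k$ and all $y\in[0,1]^{\N}$. Then all $s_j$ and $n_j$ are positive, and every $y\in Y$ gives a signal.

Thus the solutions form a face $\{G_y:y\in Y\}$ of $\cG(F)$. The map $y\mapsto G_y$ is affine and continuous. It is injective because $G_y(\{W_{jj}\})$ is a positive multiple of $1-y_j$.

Finally, replace $\nu$ by $p-\dist(\cdot,M\setminus\{W_{22}\})$. This weakly lowers the payoff from every signal. It lowers the payoff from $G_y$ by a positive multiple of $1-y_2=y_1$. Since $\min_Yy_1=0$, all solutions remain in the face, and we have the required reduction. Placing $\R^2$ inside $\R^d$ and applying Theorem \ref{t:univ} gives the stated equivalences. \qed

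\section*{References}
\begingroup\small

Arieli, I., Y. Babichenko, R. Smorodinsky, and T. Yamashita (2023): ``Optimal Persuasion via Bi-Pooling,'' \emph{Theoretical Economics}, 18, 15--36.

Bronshtein, E. M. (1978): ``Extremal Convex Functions,'' \emph{Siberian Mathematical Journal}, 19, 6--12.

De Loera, J. A., and S. Onn (2006): ``All Linear and Integer Programs Are Slim 3-Way Transportation Programs,'' \emph{SIAM Journal on Optimization}, 17, 806--821.

De March, H., and N. Touzi (2019): ``Irreducible Convex Paving for Decomposition of Multidimensional Martingale Transport Plans,'' \emph{Annals of Probability}, 47, 1726--1774.

Dworczak, P., and A. Kolotilin (2024): ``The Persuasion Duality,'' \emph{Theoretical Economics}, 19, 1701--1755.

Dworczak, P., and G. Martini (2019): ``The Simple Economics of Optimal Persuasion,'' \emph{Journal of Political Economy}, 127, 1993--2048.

Holmstr\"om, B. (1984): ``On the Theory of Delegation,'' in \emph{Bayesian Models in Economic Theory}, ed.\ by M. Boyer and R. Kihlstrom. North-Holland.

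Johansen, S. (1974): ``The Extremal Convex Functions,'' \emph{Mathematica Scandinavica}, 34, 61--68.

Kamenica, E., and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

Kleiner, A. (2022): ``Optimal Delegation in a Multidimensional World,'' arXiv:2208.11835, version of September 2026.

Kleiner, A., B. Moldovanu, and P. Strack (2021): ``Extreme Points and Majorization: Economic Applications,'' \emph{Econometrica}, 89, 1557--1593.

Kleiner, A., B. Moldovanu, P. Strack, and M. Whitmeyer (2024): ``The Extreme Points of Fusions,'' arXiv:2409.10779.

Kolotilin, A., and A. Zapechelnyuk (2019): ``Persuasion Meets Delegation,'' arXiv:1902.02628.

Kolotilin, A., and A. Zapechelnyuk (2025): ``Persuasion Meets Delegation,'' \emph{Econometrica}, 93, 195--228.

Lahr, P., and A. Niemeyer (2024): ``Extreme Points in Multi-Dimensional Screening,'' arXiv:2412.00649.

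Lindenstrauss, J., G. Olsen, and Y. Sternfeld (1978): ``The Poulsen Simplex,'' \emph{Annales de l'Institut Fourier}, 28, 91--114.

Maxwell, J. C. (1864): ``On Reciprocal Figures and Diagrams of Forces,'' \emph{Philosophical Magazine}, 27, 250--261.

Pr\r{u}\v{s}a, D., and T. Werner (2015): ``Universality of the Local Marginal Polytope,'' \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 37, 898--904.

Rochet, J.-C. (1987): ``A Necessary and Sufficient Condition for Rationalizability in a Quasi-Linear Context,'' \emph{Journal of Mathematical Economics}, 16, 191--200.

Strassen, V. (1965): ``The Existence of Probability Measures with Given Marginals,'' \emph{Annals of Mathematical Statistics}, 36, 423--439.

Wang, X. (2026): ``Convex Order and Moment Persuasion,'' arXiv:2609.13696.

\endgroup

\end{document}
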